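# Mean reflected quadratic BSDEs with general loss functions: sharp integrability for existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Moreau and Wang proved well-posedness of quadratic mean reflected BSDEs with unbounded terminal value under three restrictions: a bi-Lipschitz loss function, a convex or concave generator, and exponential moments of all orders. We prove existence without any of them, under one optimal exponential moment. For convex or concave generators this moment also gives uniqueness in their setting. For locally Lipschitz generators without convexity, we prove uniqueness under a doubly exponential moment and show that its order is optimal. We also answer negatively a question of Fan, Hu and Tang on uniqueness for convex generators at the critical exponent.

## 1. Introduction and results

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$. We study

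$$
\begin{cases}
Y_t=\xi+\displaystyle\int_t^T f(s,Y_s,\mathbb P_{Y_s},Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t,\\[2mm]
\mathbb E[\ell(t,Y_t)]\ge 0\ \text{ for all } t,\qquad \displaystyle\int_0^T\mathbb E[\ell(t,Y_t)]\,dK_t=0 .
\end{cases}\tag{MR}
$$

In a solution, $Y$ is real, continuous and adapted, $Z$ is progressive with $\int_0^T|Z_t|^2dt<\infty$ a.s., and $K$ is deterministic, continuous and nondecreasing with $K_0=0$. We write BSDE$(\eta,g)$ for the ordinary equation
$$y_t=\eta+\int_t^Tg(s,y_s,z_s)\,ds-\int_t^Tz_s\,dB_s .$$

### 1.1 Previous results

**Mean reflection.** Briand, Elie and Hu [2] introduced these equations, and Hibon et al. [12] treated quadratic generators with bounded $\xi$. Hu, Moreau and Wang [13] proved well-posedness of (MR) in three cases:

- $f$ is Lipschitz and $\xi\in L^p$;
- $f$ is quadratic and locally Lipschitz, and $\xi$ is bounded;
- $f$ is quadratic and convex or concave in $z$, and $\xi$ has exponential moments of all orders [13, Theorem 4.1].

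All three theorems require $\ell(t,\cdot)$ to be bi-Lipschitz. This makes the reflection operator Lipschitz on $L^1$, a condition that goes back to [2]. The later extensions to double reflection [17] and nonlinear expectation constraints [16] keep the bi-Lipschitz hypothesis. The unbounded quadratic case in [17] also keeps convexity or concavity and all exponential moments.

**Ordinary quadratic BSDEs.** Kobylanski [15] treated bounded data. Briand and Hu proved existence under one exponential moment [3], and uniqueness for convex generators under all exponential moments [4]. Delbaen, Hu and Richou reduced the latter to one supercritical moment [6], and to the critical moment for strongly convex generators [7]. Fan, Hu and Tang [10, Problem 5.4] asked whether convexity alone suffices at the critical moment.

For non-convex generators and unbounded data, the uniqueness theorems known to us need additional structure: an extended or perturbed convexity condition [9, 11, 18], or a terminal value of a special form [5, 11].

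### 1.2 Assumptions

Fix $\gamma>0$, $\beta,\beta'\ge0$, $r\in[1,\infty)$, and a progressive process $\alpha\ge0$ with $\int_0^T\alpha_t\,dt<\infty$ a.s. Let $(\mathcal P_r,W_r)$ be the Wasserstein space over $\mathbb R$.

**(F)** The generator $f$ is progressively measurable and continuous in $z$, and
$$
|f(t,y,\mu,z)-f(t,y',\mu',z)|\le\beta|y-y'|+\beta'W_r(\mu,\mu'),\qquad |f(t,0,\delta_0,z)|\le\alpha_t+\tfrac\gamma2|z|^2 .
$$

**(L)** The possibly random loss $\ell$ is measurable, continuous in $(t,y)$ and strictly increasing in $y$. Moreover $|\ell(t,y)|\le Ce^{\gamma|y|}$, $\mathbb E[\ell(t,+\infty)]>0$ for all $t$, and $\mathbb E[\ell(T,\xi)]\ge0$.

This allows losses such as $1-e^{-\gamma y}$, $y^3$ and $\arctan y$, none of which is bi-Lipschitz. The next condition is used only for uniqueness without convexity.

**(Z)** There are constants $\lambda,\Lambda\ge0$ such that
$$
|f(t,y,\mu,z)-f(t,y,\mu,z')|\le\Big(\Lambda\big(1+\sqrt{\alpha_t}+|y|+W_r(\mu,\delta_0)\big)+\lambda\,(|z|\vee|z'|)\Big)|z-z'| .
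$$

For example, $\frac\gamma2|z|^2$ satisfies (Z) with $\lambda=\gamma$. Put
$$
H_t(Y)=e^{\beta t}|Y_t|+\int_0^te^{\beta s}\alpha_s\,ds,\qquad \zeta=e^{\beta T}|\xi|+\int_0^Te^{\beta s}\alpha_s\,ds .
$$
Let $\mathcal D$ be the set of continuous adapted $Y$ for which $e^{\gamma H(Y)}$ is of class (D).

### 1.3 New results

**Theorem 1.** *Assume (F), (L) and $\mathbb E e^{\gamma\zeta}<\infty$. Let $\theta=1$ if $\beta>0$, and let $\theta$ be any number greater than $1$ if $\beta=0$.*

*(i) Equation (MR) has a solution with $Y\in\mathcal D$.*

*(ii) This solution is unique if $f$ is convex in $z$, or concave in $z$, and $\mathbb Ee^{\theta\gamma\zeta}<\infty$.*

*(iii) It is also unique, without convexity, if (Z) holds and*
$$\mathbb E\exp\big(e^{\theta(\gamma+2\lambda)\zeta}\big)<\infty .$$

*(iv) Consider any solution with $Y\in\mathcal D$. If $\zeta$ has all exponential moments, then so does $\sup_t|Y_t|$, and $\int_0^T|Z_t|^2dt$ has all moments. If $\zeta$ is bounded, then $Y$ is bounded and $Z\in BMO$.*

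In [13], $\beta$ is positive. Thus (i), (ii) and (iv) contain their unbounded theorem, and (i), (iii) and (iv) contain their bounded theorem. The bi-Lipschitz hypothesis can also be removed from their Lipschitz theorem.

**Theorem 2.** *Let $p>1$. Suppose $f$ is uniformly Lipschitz in $(y,\mu,z)$, with the metric $W_p$ for $\mu$, and $|\xi|+\int_0^T|f(t,0,\delta_0,0)|\,dt\in L^p$. Suppose (L) holds with $|\ell(t,y)|\le C(1+|y|^p)$. Then (MR) has a unique solution with $\mathbb E\sup_t|Y_t|^p<\infty$. It satisfies $\mathbb E(\int_0^T|Z_t|^2dt)^{p/2}<\infty$.*

The exponents in Theorem 1 cannot be lowered.

**Theorem 3.** *Let $\lambda\ge\gamma>0$ and $d=1$. In each of the following examples (F) holds with $\alpha=0$, $f$ is deterministic and independent of $\mu$, and $\ell(t,y)=y+C$.*

*(a) For every $\beta\ge0$ and $p<\gamma$, there are data with $f$ convex in $z$ and $\mathbb Ee^{p\zeta}<\infty$ for which (MR) has no solution with $Y$ of class (D).*

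*(b) For $\beta=0$, there are a convex $f=f(z)$ with $0\le f(z)\le\frac\gamma2z^2$ and a terminal value with $\mathbb Ee^{\gamma|\xi|}<\infty$ for which (MR) has a continuum of solutions with $Y\in\mathcal D$ and $K=0$.*

*(c) For every $\beta\ge0$ and $0<c<\gamma+2\lambda$, there are data satisfying (Z) with $\Lambda=0$ and $\mathbb E\exp(e^{c\zeta})<\infty$ for which (MR) has a continuum of solutions with $K=0$. For each of them, $\sup_t|Y_t|$ has all exponential moments and $\int_0^T|Z_t|^2dt$ has all moments. If $\beta=0$, then $f$ depends only on $z$.*

Since $K=0$, (b) and (c) are also counterexamples for ordinary BSDEs. Part (b) answers [10, Problem 5.4] negatively. Part (c) shows that the uniqueness assertions of [4] and [13, Theorem 4.1] become false if convexity is replaced by (Z). To our knowledge, Theorem 1(iii) and Theorem 3(b),(c) are new even without reflection or law dependence.

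For $\beta>0$ and $\lambda\ge\gamma$, all the thresholds are exact, including their endpoints. We do not decide whether $\theta=1$ is allowed in Theorem 1(iii) when $\beta=0$.

**Method.** We freeze only the deterministic unknowns, namely $K$ and the flow of laws. Changing them changes the solution by a bounded amount, even when the solution is unbounded. The reflection operator is always $1$-Lipschitz for the $L^\infty$ distance, so no quantitative regularity of $\ell$ is needed. Uniqueness follows from relative entropy estimates.

## 2. Tools

For $c>0$ let $\psi_c(x)=(e^{c|x|}-1-c|x|)/c^2$. This function is nonnegative and $C^2$, and $\psi_c''-c|\psi_c'|=1$. Suppose $dX=h\,dt+V\,dB$ with $|h|\le a+\frac c2|V|^2$. For stopping times $\sigma\le\tau$, Itô's formula gives

$$
\frac12\int_\sigma^\tau|V|^2dt\le\psi_c(X_\tau)-\psi_c(X_\sigma)+\int_\sigma^\tau|\psi_c'(X)|\,a\,dt-\int_\sigma^\tau\psi_c'(X)V\,dB. \tag{1}
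$$

When taking expectations in (1), we first localize the stochastic integral. In particular, if $X$ and $\int a\,dt$ are bounded on a stochastic interval, then $V$ restricted to that interval is in $BMO$. The stochastic exponential of a $BMO$ martingale is a uniformly integrable martingale [14].

For $\mathbb Q\ll\mathbb P$, write $\operatorname{Ent}(\mathbb Q)=\mathbb E^{\mathbb Q}\log\frac{d\mathbb Q}{d\mathbb P}$. The entropy inequality states that, for random variables $F\ge0$,

$$
\mathbb E^{\mathbb Q}F\le\operatorname{Ent}(\mathbb Q)+\log\mathbb Ee^F. \tag{2}
$$

If the probability $\mathbb Q$ has density $\mathcal E(\int b\,dB)_T$ and $\mathbb E^{\mathbb Q}\int_0^T|b|^2dt<\infty$, then Girsanov's theorem gives $\operatorname{Ent}(\mathbb Q)=\frac12\mathbb E^{\mathbb Q}\int_0^T|b|^2dt$.

We also use the classical Lipschitz theory [1, 8]. If $g$ is Lipschitz in $(y,z)$ and $|\eta|+\int_0^T|g(t,0,0)|dt\in L^p$ with $p>1$, then BSDE$(\eta,g)$ has a unique solution with $\sup_t|y_t|\in L^p$. It satisfies $(\int_0^T|z|^2dt)^{1/2}\in L^p$, and the comparison theorem holds.

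Suppose two such generators are $\beta$-Lipschitz in $y$ and satisfy $|g-g'|(t,\cdot,\cdot)\le\rho(t)$ for a bounded deterministic $\rho$. Their solutions with the same terminal value satisfy

$$
|y_t-y_t'|\le e^{\beta T}\int_t^T\rho(s)\,ds. \tag{3}
$$

To see this, compare $y'$ with $y\pm h$, where $h_t=\int_t^Te^{\beta(s-t)}\rho(s)\,ds$.

## 3. Reduction to ordinary BSDEs

Let $\mathcal X=C([0,T];\mathbb R\times\mathcal P_r)$. For $u=(k,\mu)$ and $u'=(k',\mu')$ in $\mathcal X$, put
$$
d_t(u,u')=|k_t-k'_t|+W_r(\mu_t,\mu'_t),\qquad g^u(t,y,z)=f(t,y+k_t,\mu_t,z).
$$
The space $\mathcal X$ is complete for $\sup_td_t$.

Let $\mathcal C$ be a set of continuous adapted processes that is stable under addition of deterministic continuous functions. Assume that for each $y\in\mathcal C$ the families $(|y_t|^r)_{t\le T}$ and $(\ell(t,y_t))_{t\le T}$ are uniformly integrable. Under (L), the class $\mathcal D$ has these properties.

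**Proposition 4.** *Assume (L). Suppose that for each $u\in\mathcal X$ one can choose a solution $(y^u,z^u)$ of BSDE$(\xi,g^u)$, with $y^u\in\mathcal C$, so that for some constant $C_0$*
$$
\|y^u_t-y^{u'}_t\|_{L^\infty}\le C_0\int_t^Td_s(u,u')\,ds. \tag{4}
$$
*Then (MR) has a solution with $Y\in\mathcal C$. It is unique if each BSDE$(\xi,g^u)$ has only one solution with $y\in\mathcal C$.*

*Proof.* Let $y\in\mathcal C$ with $y_T=\xi$, and set $F(t,x)=\mathbb E\,\ell(t,y_t+x)$. By uniform integrability and the monotonicity of $\ell$, $F$ is jointly continuous. It is strictly increasing in $x$, and positive for large $x$. As in [2], define
$$L_t(y)=\min\{x\ge0:F(t,x)\ge0\}.$$
Then $L_T(y)=0$. We have $F(t,x)>0$ for $x>L_t(y)$, and $F(t,x)<0$ for $0\le x<L_t(y)$. Both strict inequalities persist for nearby times, so $t\mapsto L_t(y)$ is continuous.

If $|y_t-y'_t|\le\varepsilon$ a.s., then $y'_t+L_t(y)+\varepsilon\ge y_t+L_t(y)$, and hence $L_t(y')\le L_t(y)+\varepsilon$. By symmetry,
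$$
|L_t(y)-L_t(y')|\le\|y_t-y'_t\|_{L^\infty}. \tag{5}
$$

Let $k$ be continuous and nonincreasing with $k_T=0$, and put $K=k_0-k$ and $Y=y+k$. The constraint $\mathbb E\,\ell(t,Y_t)\ge0$ says that $k_t\ge L_t(y)$. On $\{k>0\}$, we have $F(t,k_t)=0$ exactly when $k_t=L_t(y)$, and the set $\{k=0\}$ is $dK$-null. So the second line of (MR) says that $k\ge L(y)$ and that $dK$ is carried by $\{k=L(y)\}$. By Skorokhod's lemma in reversed time, this is equivalent to the representation used in [2, 13]:
$$
k_t=\max_{t\le s\le T}L_s(y). \tag{6}
$$

Define $\Phi:\mathcal X\to\mathcal X$ by
$$
\Phi(u)_t=\big(\hat k_t,\ \mathbb P_{y^u_t+\hat k_t}\big),\qquad \hat k_t=\max_{t\le s\le T}L_s(y^u).
$$
The second component is $W_r$-continuous by uniform integrability. By (4) and (5),
$$
d_t(\Phi u,\Phi u')\le2|\hat k_t-\hat k'_t|+\|y_t^u-y_t^{u'}\|_{L^\infty}\le3C_0\int_t^Td_s(u,u')\,ds.
$$
Thus $\Phi^n$ has Lipschitz constant at most $(3C_0T)^n/n!$, and $\Phi$ has a unique fixed point $u=(k,\mu)$. By (6), $(y^u+k,\,z^u,\,k_0-k)$ solves (MR).

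Conversely, let $(Y,Z,K)$ solve (MR) with $Y\in\mathcal C$. Put $k=K_T-K$ and $u=(k,\mathbb P_{Y})\in\mathcal X$. Then $(Y-k,Z)$ solves BSDE$(\xi,g^u)$. Under the uniqueness hypothesis it equals $(y^u,z^u)$, and (6) shows that $u$ is the fixed point of $\Phi$. ∎

**Proof of Theorem 2.** Apply Proposition 4 with $r=p$ and $\mathcal C=\{y:\sup_t|y_t|\in L^p\}$. Estimate (4) follows from (3). ∎

## 4. Existence

Throughout this section $\mathbb Ee^{\gamma\zeta}<\infty$, and $M_t=\mathbb E[e^{\gamma\zeta}\mid\mathcal F_t]$. Call a generator $g(t,y,z)$ *admissible* if it is continuous in $z$, $\beta$-Lipschitz in $y$, and satisfies
$$
|g(t,y,z)|\le a_t+\beta|y|+\tfrac\gamma2|z|^2 \tag{7}
$$
with $a=\alpha+C_g$ for some constant $C_g\ge0$. Under (F), every $g^u$ is admissible.

An admissible BSDE can have many solutions. We show that the approximation method of [3, 15] selects one that satisfies (4). The next two lemmas are versions of results in those papers, and we include their proofs.

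**Lemma 5.** *Let $g$ be admissible and $|\eta|\le|\xi|$. Every solution of BSDE$(\eta,g)$ with $y\in\mathcal D$ satisfies*
$$
e^{\gamma H_t(y)}\le CM_t,\qquad C=\exp(\gamma C_gTe^{\beta T}). \tag{8}
$$

*Proof.* Let $G_t=e^{\beta t}|y_t|+\int_0^te^{\beta s}a_s\,ds$. By Tanaka's formula and (7), the finite variation part of $dG$ is at least $-\frac\gamma2e^{\beta t}|z|^2dt$, while $d\langle G\rangle=e^{2\beta t}|z|^2dt$. So $e^{\gamma G}$ is a local submartingale. It is of class (D), hence $e^{\gamma G_t}\le\mathbb E[e^{\gamma G_T}\mid\mathcal F_t]\le CM_t$. ∎

**Lemma 6.** *Let $(y^j,z^j)$ solve BSDE$(\eta_j,g_j)$, where all $g_j$ satisfy (7) with the same $a$, and $\int_0^Ta\,dt<\infty$ a.s. Suppose that:*

- *the sequence $(y^j)$ is monotone, and $|y^j|\le X$ for a continuous adapted process $X$;*
- *$\eta_j\to\eta$ a.s., and $g_j\to g$ locally uniformly in $(y,z)$, with $g$ continuous in $(y,z)$.*

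*Then $y=\lim_j y^j$ is the first component of a solution of BSDE$(\eta,g)$.*

*Proof.* After a change of sign we may assume that $y^j$ increases. For $N>X_0$, let
$$\tau=\inf\Big\{t:X_t+\int_0^ta\,ds\ge N\Big\}\wedge T,\qquad \bar a=a+\beta N.$$
All integrals below are over $[0,\tau]$. By (1) with $c=\gamma$, the quantities $\mathbb E\int|z^j|^2dt$ are bounded in $j$. Hence so are $\mathbb E\int|g_j(t,y^j,z^j)|\,dt$.

For $j>i$, put $D=y^j-y^i\in[0,2N]$ and $V=z^j-z^i$. For $0<\varepsilon\le1$, Itô's formula for $e^{-D/\varepsilon}$ gives
$$\frac1{2\varepsilon^2}\,\mathbb E\int e^{-D/\varepsilon}|V|^2dt\le1+\frac C\varepsilon .$$
So $\mathbb E\int\mathbf 1_{\{D\le\varepsilon\}}|V|^2dt\le C'\varepsilon$, uniformly in $i,j$. The $\mathbb P\otimes dt$ measure of $\{D>\varepsilon\}$ tends to zero as $i\to\infty$, uniformly in $j>i$. Therefore $(z^j)$ is Cauchy in measure on $[0,\tau]$. Its limit $z$ is square integrable by Fatou's lemma.

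Now let $\psi=\psi_{8\gamma}$. The drift of $D$ is bounded in absolute value by $2\bar a+\gamma|V|^2+\frac{3\gamma}2|z^i|^2$. Hence
$$
\mathbb E\int\big(\tfrac12\psi''-\gamma\psi'\big)(D)|V|^2dt\le\mathbb E\psi(D_\tau)+\mathbb E\int\psi'(D)\big(2\bar a+\tfrac{3\gamma}2|z^i|^2\big)dt.
$$
Let $j\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. Then use $|z^i|^2\le2|z-z^i|^2+2|z|^2$ and the identity $\frac12\psi''-4\gamma\psi'=\frac12$ on $[0,\infty)$. This gives
$$
\tfrac12\mathbb E\int|z-z^i|^2dt\le\mathbb E\psi(y_\tau-y^i_\tau)+\mathbb E\int\psi'(y-y^i)(2\bar a+3\gamma|z|^2)\,dt\longrightarrow0 .
$$
By (7) and Vitali's theorem, $g_i(\cdot,y^i,z^i)\to g(\cdot,y,z)$ in $L^1(\mathbb P\otimes dt)$ on $[0,\tau]$. So $y^i\to y$ uniformly on $[0,\tau]$ in probability, and $dy=-g(t,y,z)\,dt+z\,dB$ there. The limits $z$ are consistent as $N$ varies, and almost surely $\tau=T$ for large $N$. ∎

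**Proposition 7.** *To every admissible $g$ one can assign a solution $(y^g,z^g)$ of BSDE$(\xi,g)$, with $y^g\in\mathcal D$, so that $y^g$ and $y^{g'}$ satisfy (3) whenever $|g-g'|\le\rho(t)$ for a bounded deterministic $\rho$.*

*Proof.* For positive integers $n,m,j$, put
$$
\xi^{n,m}=(\xi\wedge n)\vee(-m),\qquad g^{n,m}=(g\wedge n)\vee(-m),
$$
$$
g^{n,m,j}(t,y,z)=\inf_{w\in\mathbb R^d}\{g^{n,m}(t,y,w)+j|z-w|\}.
$$
The last generator takes values in $[-m,n]$, is $\beta$-Lipschitz in $y$ and is $j$-Lipschitz in $z$. Let $y^{n,m,j}$ solve BSDE$(\xi^{n,m},g^{n,m,j})$. It is bounded by $(1+T)(n\vee m)$. By comparison, it increases in $n$ and $j$ and decreases in $m$.

As $j\to\infty$, $g^{n,m,j}$ increases to $g^{n,m}$, locally uniformly by Dini's theorem. By Lemma 6, $y^{n,m}=\lim_jy^{n,m,j}$ solves BSDE$(\xi^{n,m},g^{n,m})$. It is bounded, so it belongs to $\mathcal D$. Since $|g^{n,m}|\le|g|$, it satisfies (8) with a constant independent of $n,m$. Two more applications of Lemma 6, with $X=\gamma^{-1}\log(CM)$, show that
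$$y^g=\lim_{m\to\infty}\lim_{n\to\infty}y^{n,m}$$
solves BSDE$(\xi,g)$. It satisfies (8), so $y^g\in\mathcal D$.

If $|g-g'|\le\rho(t)$, the same inequality holds for the Lipschitz approximations of $g$ and $g'$. Their solutions satisfy (3), and (3) passes through the three limits. ∎

**Proof of Theorem 1(i) and (iv).** We have $|g^u-g^{u'}|\le(\beta\vee\beta')\,d_t(u,u')$. So Propositions 7 and 4, with $\mathcal C=\mathcal D$, give (i).

For (iv), recall that $y=Y-(K_T-K)$ solves an admissible BSDE, so (8) holds. If $\zeta$ has all exponential moments, Doob's inequality gives the same for $\sup_t|y_t|$. Then (1) with $c=\gamma$, together with the Burkholder–Davis–Gundy and Young inequalities, gives all moments of $\int_0^T|Z|^2dt$. If $\zeta$ is bounded, then (8) bounds $y$, and (1) gives $Z\in BMO$. ∎

## 5. Uniqueness

By Proposition 4, it suffices to prove uniqueness in $\mathcal D$ for BSDE$(\xi,g)$ with $g=g^u$. Let $(y,z)$ and $(y',z')$ be two such solutions, and put $\Delta=y-y'$ and $V=z-z'$. It is enough to show that $\Delta_{t_0}=0$ for each $t_0\in(0,T)$. Continuity then gives $\Delta=0$, and taking quadratic variations gives $V=0$.

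Fix $t_0$. With $a$ as in (7), set
$$
R_t=|y_t|\vee|y'_t|+\int_{t_0}^ta_s\,ds,\qquad R^*=\sup_{t_0\le t\le T}R_t .
$$
By (8), $\exp(\gamma e^{\beta t_0}R_t)\le CM_t$ for $t\ge t_0$. Our choice of $\theta$ ensures that $\theta e^{\beta t_0}>1$.

In case (ii), Doob's maximal inequality for the submartingale $M^\theta$ gives $\mathbb P(R^*\ge x)\le C\exp(-\theta e^{\beta t_0}\gamma x)$. Hence
$$
\mathbb Ee^{pR^*}<\infty\quad\text{for some }p>\gamma. \tag{9}
$$
In case (iii), apply the same inequality to the submartingale $\exp(M^{\theta(\gamma+2\lambda)/\gamma})$. For some $\varepsilon>0$ we obtain
$$
\mathbb P(R^*\ge x)\le C\exp(-\varepsilon e^{cx}),\qquad c=\theta e^{\beta t_0}(\gamma+2\lambda)>\gamma+2\lambda. \tag{10}
$$

### 5.1 Proof of Theorem 1(ii)

We adapt the duality argument of [6]. Replacing $g$ by $-g(t,-y,-z)$ and $\xi$ by $-\xi$ if necessary, we may assume that $g$ is convex in $z$. Choose $h>0$ with $\gamma(1+\beta h)<p$. By symmetry and backward induction from $T$, it suffices to prove the following claim:

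> If $t_0\le s<s'\le T$, $s'-s\le h$ and $\Delta_{s'}=0$, then $\Delta_s\le0$.

Let $q_t$ be the element of least norm in the subdifferential $\partial_zg(t,y_t,z_t)$. It is progressive, being the limit of the gradients of the Moreau envelopes. The subgradient inequality at the point $q_t/\gamma$, together with (7), gives
$$
q_t\cdot z_t-g(t,y_t,z_t)\ge\frac{|q_t|^2}{2\gamma}-a_t-\beta|y_t|. \tag{11}
$$
In particular, $\int_0^T|q|^2dt<\infty$ a.s. Define
$$
\sigma_n=\inf\Big\{t\ge s:\int_s^t(|q_v|^2+|z_v|^2)\,dv\ge n\Big\}\wedge s',\qquad D_t=\mathcal E\Big(\int_s^\cdot q\,dB\Big)_t,
$$
and let $d\mathbb Q_n=D_{\sigma_n}d\mathbb P$. This is a probability that agrees with $\mathbb P$ on $\mathcal F_s$.

Under $\mathbb Q_n$, the drift of $y$ on $[s,\sigma_n]$ is the left side of (11). Integrating, and then using (2), we get
$$
\begin{aligned}
\operatorname{Ent}(\mathbb Q_n)&\le\gamma(1+\beta h)\,\mathbb E^{\mathbb Q_n}R^*+\gamma\mathbb E|y_s|\\
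&\le\frac{\gamma(1+\beta h)}p\big(\operatorname{Ent}(\mathbb Q_n)+\log\mathbb Ee^{pR^*}\big)+\gamma\mathbb E|y_s|.
\end{aligned}
$$
Each entropy is finite, so by (9) they are bounded in $n$. Hence $(D_{\sigma_n})$ is uniformly integrable, and $d\mathbb Q=D_{s'}d\mathbb P$ defines a probability equivalent to $\mathbb P$. It has finite entropy by Fatou's lemma, so $\mathbb E^{\mathbb Q}R^*<\infty$ by (2).

Under $\mathbb Q$, the drift of $\Delta$ on $[s,s']$ is
$$q\cdot V-g(t,y,z)+g(t,y',z')\ge g(t,y',z')-g(t,y,z')\ge-\beta|\Delta| .$$
By Tanaka's formula, $e^{\beta t}\Delta_t^+$ is a local $\mathbb Q$-submartingale on $[s,s']$. It is dominated by $2e^{\beta T}R^*$ and vanishes at $s'$. Hence $\Delta_s^+=0$. ∎

### 5.2 Proof of Theorem 1(iii)

We show that the linearizing change of measure, stopped at level $n$, has entropy at most about $e^{(\gamma+2\lambda)n}$. By (10), this is too small to give appreciable mass to the event that level $n$ is reached.

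Fix $c'\in(\gamma+2\lambda,c)$. Constants $C$ below do not depend on $n\ge1$. Put
$$
b_t=\big(g(t,y_t,z_t)-g(t,y_t,z'_t)\big)\frac{V_t}{|V_t|^2}\mathbf 1_{\{V_t\ne0\}}.
$$
By (Z),
$$
|b_t|\le\pi_t+\lambda|z_t|+\lambda|V_t|,\qquad \pi_t=C(1+\sqrt{a_t}+|y_t|). \tag{12}
$$
Let $\tau_n=\inf\{t\ge t_0:R_t\ge n\}\wedge T$. All integrals below are over $(t_0,\tau_n]$, which is empty if $R_{t_0}\ge n$. On this interval $|y|,|y'|\le n$, and we have $\int a\,dt\le n$ and $\int\pi^2dt\le Cn^2$.

By (1), the restrictions of $z$ and $z'$ to $(t_0,\tau_n]$ are in $BMO$. By (12), so is the restriction of $b$. Hence
$$d\mathbb Q_n=\mathcal E\Big(\int_{t_0}^\cdot b\,dB\Big)_{\tau_n}d\mathbb P$$
defines a probability that agrees with $\mathbb P$ on $\mathcal F_{t_0}$. Let $B^n$ be the corresponding $\mathbb Q_n$-Brownian motion.

*Step 1: the energy of $V$ is polynomial in $n$.* On $(t_0,\tau_n]$,
$$
d\Delta_t=h_t\,dt+V_t\,dB^n_t,\qquad |h_t|=|g(t,y'_t,z'_t)-g(t,y_t,z'_t)|\le\beta|\Delta_t| . \tag{13}
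$$
Since $|\Delta|\le2n$ there, Itô's formula for $\Delta^2$ gives
$$\mathbb E^{\mathbb Q_n}\int|V|^2dt\le4(1+2\beta T)n^2 .$$

*Step 2: the entropy bound.* Under $\mathbb Q_n$, the drift of $y$ is $b\cdot z-g(t,y,z)$. By (7), (12) and Young's inequality,
$$
\begin{aligned}
|b\cdot z-g(t,y,z)|&\le\big(\tfrac\gamma2+\lambda\big)|z|^2+(\pi+\lambda|V|)|z|+a+\beta n\\
&\le\tfrac{c'}2|z|^2+C(\pi^2+|V|^2+a+n).
\end{aligned}
$$
Apply (1) under $\mathbb Q_n$ with the exponent $c'$. Using Step 1, we get $\mathbb E^{\mathbb Q_n}\int|z|^2dt\le Cn^2e^{c'n}$. By (12),
$$
\operatorname{Ent}(\mathbb Q_n)=\tfrac12\mathbb E^{\mathbb Q_n}\int|b|^2dt\le Cn^2e^{c'n}.
$$

*Step 3: conclusion.* Take $F=\varepsilon e^{cn}\mathbf 1_{\{R^*\ge n\}}$ in (2). By (10), $\mathbb Ee^F\le1+C$. Therefore
$$
\mathbb Q_n(R^*\ge n)\le Cn^2e^{-(c-c')n}.
$$
On $\{R_{t_0}<n\}$, equation (13) shows that $e^{\beta t}|\Delta_t|$, stopped at $\tau_n$, is a bounded $\mathbb Q_n$-submartingale for $t\ge t_0$. Also $\Delta_{\tau_n}=\Delta_T=0$ on $\{R^*<n\}$. Hence
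$$
\mathbb E\big[|\Delta_{t_0}|\mathbf 1_{\{R_{t_0}<n\}}\big]\le2ne^{\beta T}\,\mathbb Q_n(R^*\ge n)\le Cn^3e^{-(c-c')n}.
$$
Letting $n\to\infty$ gives $\Delta_{t_0}=0$. ∎

## 6. Sharpness: proof of Theorem 3

### 6.1 Part (a)

Choose $T_0\in(0,T)$ with $pe^{\beta T_0}<\gamma$. Let $\eta$ be $\mathcal F_{T_0}$-measurable and exponentially distributed with rate $\gamma$. Take $\ell(t,y)=y$ and
$$
\xi=e^{-\beta(T-T_0)}\eta,\qquad f(t,y,z)=\tfrac\gamma2z^2\,\mathbf 1_{\{t\le T_0\}}+\beta y\,\mathbf 1_{\{t>T_0\}}.
$$
Then $\zeta=e^{\beta T_0}\eta$, so $\mathbb Ee^{p\zeta}<\infty$.

Suppose there is a solution with $Y$ of class (D). On $[T_0,T]$, the process $e^{\beta t}Y_t+\int_{T_0}^te^{\beta s}dK_s$ is a martingale, so $Y_{T_0}\ge\eta$. On $[0,T_0]$, the process $e^{\gamma(Y+K)}$ is a positive local martingale. Hence $\mathbb Ee^{\gamma\eta}\le e^{\gamma Y_0}<\infty$, a contradiction. ∎

### 6.2 A time change

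For (b) and (c) we construct solutions $(Y^\varepsilon,Z^\varepsilon)$ of one ordinary BSDE, with $\sup_{\varepsilon,t}\mathbb E|Y_t^\varepsilon|<\infty$. Then $(Y^\varepsilon,Z^\varepsilon,0)$ solves (MR) for $\ell(t,y)=y+C$ with $C$ large.

Let $\sigma(t)=2^j$ on $[T(1-2^{-j}),\,T(1-2^{-j-1}))$ for $j\ge0$. The function $A(t)=\int_0^t\sigma^2ds$ is an increasing bijection from $[0,T)$ to $[0,\infty)$. The formula $W_{A(t)}=\int_0^t\sigma\,dB$ defines a Brownian motion $W$ on $[0,\infty)$.

Let $g:\mathbb R\to\mathbb R$ be continuous with $g(2z)=4g(z)$, and let $\tau$ be an a.s. finite stopping time of $W$. Suppose that $U_0$ is constant and
$$
dU_u=-g(v_u)\,du+v_u\,dW_u\quad\text{on }[0,\tau], \tag{14}
$$
with $v$ bounded and progressive. We have $g(0)=0$ and $g(\sigma(t)z)=\sigma(t)^2g(z)$. So, with $A(T)=\infty$, the pair
$$
Y_t=U_{A(t)\wedge\tau},\qquad Z_t=\sigma(t)\,v_{A(t)}\mathbf 1_{\{A(t)<\tau\}} \tag{15}
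$$
solves BSDE$(U_\tau,g)$ on $[0,T]$. Moreover $\int_0^TZ_t^2dt=\int_0^\tau v_u^2du$.

### 6.3 Part (b)

Define
$$
g(z)=\gamma\sup_{j\in\mathbb Z}\big(2^jz-\tfrac12 4^j\big)=\frac\gamma2\Big(z^2-\inf_{j\in\mathbb Z}(z-2^j)^2\Big).
$$
This function is convex, $0\le g(z)\le\frac\gamma2z^2$, and $g(2z)=4g(z)$. On $[\frac34,\frac32]$ it equals $\gamma z-\frac\gamma2$.

Let $N_u=1+W_u-\gamma u$, and let $\tau$ be its first zero, which is a.s. finite. For $0\le\varepsilon\le\frac14$, put
$$
U_u^\varepsilon=W_u-\tfrac\gamma2u-\varepsilon N_u=(1-\varepsilon)N_u+\tfrac\gamma2u-1 .
$$
Since $g(1-\varepsilon)=\frac\gamma2-\varepsilon\gamma$, this process satisfies (14) with $v=1-\varepsilon$. Its terminal value $\xi=\frac\gamma2\tau-1$ does not depend on $\varepsilon$, whereas $U^\varepsilon_0=-\varepsilon$.

The process $e^{\gamma U^0}$ is the exponential martingale $\mathcal E(\gamma W)$. By Girsanov's theorem,
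$$
\mathbb E\big[e^{\gamma U^0_\tau}\mathbf 1_{\{\tau\le u\}}\big]=\mathbb P\Big(\min_{s\le u}W_s\le-1\Big)\longrightarrow1\qquad(u\to\infty).
$$
So $e^{\gamma U^0}$, stopped at $\tau$, is a uniformly integrable martingale. On $[0,\tau]$ we have $-1\le U^\varepsilon\le U^0$, and thus $e^{\gamma|U^\varepsilon|}\le e^\gamma+e^{\gamma U^0}$. Therefore $\mathbb Ee^{\gamma|\xi|}<\infty$, and (15) gives a continuum of solutions in $\mathcal D$. ∎

### 6.4 Part (c)

First let $\beta=0$.

*Step 1: the generator.* For $\delta\in(0,\frac14)$, put $\nu=(1-\delta)\lambda$. The intervals $I_j=2^j[1-\delta,1+\delta]$, $j\in\mathbb Z$, are disjoint. Let $g$ be the odd, locally absolutely continuous function whose derivative for $z>0$ is
$$
g'(z)=\begin{cases}-\nu2^j,&z\in I_j,\\ \gamma z,&z\notin\bigcup_jI_j.\end{cases}
$$
Then $g(2z)=4g(z)$ and $|g'(z)|\le\lambda|z|$, so (Z) holds with $\Lambda=0$. Since $\int_{I_j}x\,dx=2\delta4^j$, for $z>0$ we have
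$$
0\le\tfrac\gamma2z^2-g(z)\le(\gamma+\lambda)\sum_{j:\,(1-\delta)2^j\le z}2\delta4^j\le5(\gamma+\lambda)\delta z^2.
$$
Fix $\delta$ so small that $|g(z)|\le\frac\gamma2z^2$ for all $z$ and
$$\kappa:=2\big(g(1)+\nu\big)>c .$$
This is possible because $\kappa\to\gamma+2\lambda$ as $\delta\to0$. By construction,
$$
g(s+v)=s\,g(1)-\nu v\qquad\text{for }s=\pm1,\ |v|\le\delta. \tag{16}
$$

*Step 2: a first solution.* Define $X$ by $X_0=0$ and
$$dX_u=S_u\,(dW_u-g(1)\,du).$$
Here $S=1$ until $X$ hits $-1$, then $S=-1$ until $X$ hits $1$, and so on. Between consecutive switches the continuous process $W_u-g(1)u$ moves by $2$, so the switching times do not accumulate. The pair $(X,S)$ is adapted to $W$, and $S=\operatorname{sgn}X$ whenever $|X|>1$.

Put $\widetilde W_u=W_u+\nu u$ and $\psi=\psi_\kappa$. Then $dX=S\,(d\widetilde W-\frac\kappa2du)$, so
$$
d\psi(X)=S\psi'(X)\,d\widetilde W+\tfrac12\big(\psi''(X)-\kappa S\psi'(X)\big)du .
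$$
The coefficient of $du$ equals $\frac12$ when $|X|>1$, and is at most $e^\kappa$ everywhere.

*Step 3: the stopping time.* Choose $\rho\in(1,\kappa/c)$ and let $w(u)=(1+u)^{-\rho}$. Define
$$
J_u=\frac{e^\kappa}{\rho-1}+\int_0^uw(s)S_s\psi'(X_s)\,d\widetilde W_s,\qquad G_u=\exp\big(\nu W_u+\tfrac12\nu^2u\big).
$$
The function $w$ is decreasing with integral $1/(\rho-1)$, and $\psi(X_0)=0$. So Step 2 and the product rule give
$$0\le w(u)\psi(X_u)\le J_u .$$
Also $dG=\nu G\,d\widetilde W$. Set
$$N=J+G,\qquad m=N_0+1,\qquad \tau=\inf\{u:N_u=m\}.$$
On $[0,\tau]$ we have
$$
0\le N_u\le m,\qquad G_u\le m,\qquad w(u)\psi(X_u)\le m. \tag{17}
$$
By Markov's inequality,
$$
\mathbb P(\tau>u)\le\mathbb P(G_u\le m)\le\sqrt m\;\mathbb E\,G_u^{-1/2}=\sqrt m\,e^{-\nu^2u/8}. \tag{18}
$$
Furthermore $dN=h\,d\widetilde W$, where $h=wS\psi'(X)+\nu G$. Since $|\psi'|\le C(1+\psi)$ and $w\le1$, (17) gives $|h|\le C_1$ on $[0,\tau]$ for a deterministic constant $C_1$.

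*Step 4: the family of solutions.* For $0\le\varepsilon\le\delta/C_1$, let
$$U^\varepsilon=X+\varepsilon(m-N).$$
On $[0,\tau]$, (16) gives
$$
dU^\varepsilon=(S-\varepsilon h)\,dW-\big(Sg(1)+\nu\varepsilon h\big)du=(S-\varepsilon h)\,dW-g(S-\varepsilon h)\,du.
$$
This is (14). The terminal value $U^\varepsilon_\tau=X_\tau$ does not depend on $\varepsilon$, whereas $U_0^\varepsilon=\varepsilon$. So (15) gives distinct solutions $(Y^\varepsilon,Z^\varepsilon)$ of BSDE$(X_\tau,g)$.

*Step 5: integrability.* We have $|U^\varepsilon|\le|X|+\varepsilon m$ on $[0,\tau]$, and $e^{\kappa|x|}\le C(1+\psi(x))$. So (17) gives, uniformly in $\varepsilon$,
$$
\exp\Big(c\sup_t|Y^\varepsilon_t|\Big)\le C(1+\tau)^{c\rho/\kappa}.
$$
Since $c\rho/\kappa<1$, (18) implies
$$\mathbb E\exp\big(e^{c\sup_t|Y_t^\varepsilon|}\big)<\infty .$$
In particular, $\mathbb E\exp(e^{c|\xi|})<\infty$ for $\xi=X_\tau$, and $\sup_t|Y^\varepsilon_t|$ has all exponential moments. Finally, $\int_0^T|Z^\varepsilon|^2dt\le4\tau$ has all moments. This proves (c) for $\beta=0$.

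*Step 6: the case $\beta>0$.* Choose $T_0\in(0,T)$ with $ce^{\beta T_0}<\gamma+2\lambda$. Carry out the construction on $[0,T_0]$ with the exponent $ce^{\beta T_0}$, and call its terminal value $\eta$. For $t>T_0$, set
$$f(t,y,z)=\beta y,\qquad Y^\varepsilon_t=e^{-\beta(t-T_0)}\eta,\qquad Z^\varepsilon_t=0.$$
The extended processes solve the BSDE on $[0,T]$ with $\xi=e^{-\beta(T-T_0)}\eta$. Here $\zeta=e^{\beta T_0}|\eta|$, so $\mathbb E\exp(e^{c\zeta})<\infty$. ∎
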